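\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\alg}{\operatorname{alg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The canonical extension]{On the canonical extension of a locally
injective surjection and its $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{sec1}

In \cite{Th1} K. Thomsen attached a $C^*$-algebra
$C^*_r(\Gamma_{\varphi})$ to every continuous and locally injective map
$\varphi : X \to X$. For a local homeomorphism this is the algebra of
Renault, Deaconu and Anantharaman-Delaroche, \cite{Re}, \cite{D}, \cite{A}.
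When $\varphi$ is not open, a convolution of continuous functions can be
discontinuous, and the diagonal subalgebra $D_{\Gamma_{\varphi}}$ is
larger than $C(X)$. The main theorem of \cite{Th2} says that no new algebras
arise in this way. If $X$ is a compact metric space and $\varphi$ is
surjective, then $\varphi$ lifts to a surjective local homeomorphism $\psi$
of the spectrum of $D_{\Gamma_{\varphi}}$, and there is an isomorphism
$C^*_r(\Gamma_{\varphi}) \simeq C^*_r(\Gamma_{\psi})$ which fixes the
diagonal and matches the canonical isometries. The study of KMS states in
\cite{Th2} and of ideals in \cite{CT} both rest on this theorem.

The proof in \cite{Th2} shows that $\psi$ is locally injective and open by
two arguments with convergent sequences, and counts the fibres of $\psi$ by
a third. It then identifies $C^*_r(\Gamma_{\varphi})$ with an Exel crossed
product, using structure theory from \cite{Th1} together with a presentation
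and a uniqueness theorem of Exel and Vershik, \cite{EV}, and verifies the
defining relations in $C^*_r(\Gamma_{\psi})$. A second approach is due to
Brix, Hume and Li, \cite{BHL}. They develop a general theory of covers of
topological graphs with transfer operators, and show that the cover of any
semi-\'etale groupoid can be made into an \'etale groupoid which contains
the given one densely and has the same $C^*$-algebra. This is more general,
and it yields the theorem above once the cover of $\Gamma_{\varphi}$ has
been identified with $\Gamma_{\psi}$.

The purpose of this note is to prove the theorem directly from the
definitions, with Gelfand duality and the Stone--Weierstrass theorem as the
tools. The simplification comes from one observation. On the ideal of
functions which vanish outside an open set where $\varphi$ is injective,
summation over pre-images is a $*$-isomorphism onto another ideal. The
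corresponding homeomorphism of open sets is $\psi$. This gives openness and
local injectivity at once, and it shows without any counting that points of
$X$ acquire no new pre-images. The isomorphism is then the restriction of
functions from $\Gamma_{\psi}$ to $\Gamma_{\varphi}$. No crossed product,
universal property or gauge action is used, no groupoid structure has to be
constructed on a spectrum, and $X$ need not be metrizable. The complete
statement is Theorem \ref{main}. We do not revisit its applications to KMS
states.

Several ingredients are borrowed, although all are proved here. The
definition of $\psi$, the formula $T^*fT = Lf$, the uses of a partition of
unity and of product functions, and the statement of Corollary
\ref{invariant} come from \cite{Th2}. The view of $\Gamma_{\varphi}$ as a
dense subgroupoid of an \'etale groupoid is that of \cite{BHL}, where
openness is also derived from a transfer operator. Proposition \ref{lochom}
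is modelled on Kumjian's construction of a partial homeomorphism from a
normalizer, \cite{Ku}, and for subshifts the injectivity of $\psi$ on the
fibres of the factor map appears in \cite{BC}. That a dense set of units
suffices to compute the reduced norm of a Hausdorff \'etale groupoid is well
known, cf. \cite{KS}.

\section{Recap of the construction of $C^*_r(\Gamma_{\sigma})$}\label{sec2}

This section will be applied to two different maps, so let $Z$ be any
compact Hausdorff space and $\sigma : Z \to Z$ any continuous and locally
injective map. By compactness, $\sup_x \# \sigma^{-1}(x) < \infty$. For
integers $a,b \geq 0$ consider the compact space
$$
K_{\sigma}(a,b) = \left\{ (x,a-b,y) \in Z \times \mathbb Z \times Z : \
\sigma^a(x) = \sigma^b(y) \right\} .
$$
Local injectivity makes it open in $K_{\sigma}(a+1,b+1)$. The groupoid
$\Gamma_{\sigma}$ is the union of these sets, topologized so that each is an
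open subspace, with the operations $(x,k,y)(y,l,z) = (x,k+l,z)$ and
$(x,k,y)^{-1} = (y,-k,x)$. Its unit space is $K_{\sigma}(0,0) = Z$ and its
source map is $s(x,k,y) = y$. Any two of the sets $K_{\sigma}(a,b)$ are
nested or disjoint, so $C_c(\Gamma_{\sigma})$ is spanned by the subspaces
$C(K_{\sigma}(a,b))$.

The bounded functions of compact support on $\Gamma_{\sigma}$ form a
$*$-algebra $B_c(\Gamma_{\sigma})$, with
$$
(hh')(\gamma) = \sum_{\gamma_1\gamma_2 = \gamma} h(\gamma_1)h'(\gamma_2),
\qquad h^*(\gamma) = \overline{h(\gamma^{-1})} .
$$
For $x \in Z$ it has a $*$-representation $\lambda_x$ on
$\ell^2(s^{-1}(x))$, given by the matrices
\begin{equation}\label{matrix}
\lambda_x(h) = \left( h(\gamma\eta^{-1}) \right)_{\gamma,\eta \in s^{-1}(x)} .
\end{equation}
Let $B^*_r(\Gamma_{\sigma})$ be the completion in the norm
$\|h\| = \sup_x \|\lambda_x(h)\|$. It contains the $C^*$-algebra
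$\ell^{\infty}(Z)$ of bounded functions on the unit space. As in
\cite{Th1}, let $\alg^*\Gamma_{\sigma}$ be the $*$-subalgebra generated by
$C_c(\Gamma_{\sigma})$, and set
$$
C^*_r(\Gamma_{\sigma}) = \overline{\alg^*\Gamma_{\sigma}}, \qquad
D_{\Gamma_{\sigma}} = \overline{\alg^*\Gamma_{\sigma} \cap \ell^{\infty}(Z)}
\ \supseteq \ C(Z) .
$$
We shall use the functions
$$
T_{\sigma} = 1_{K_{\sigma}(1,0)} \quad \text{and} \quad
V_{\sigma} = m_{\sigma}^{-1/2}T_{\sigma}, \quad \text{where} \quad
m_{\sigma}(x) = \#\sigma^{-1}(\sigma(x)) .
$$
When $\sigma$ is surjective, $V_{\sigma}$ is the canonical isometry mentioned
in the introduction.

If $\sigma$ is a local homeomorphism, then by compactness its powers are
finite covering maps. In that case $m_{\sigma}$ is continuous, and so is any
product of elements from $C_c(\Gamma_{\sigma})$. Indeed, after increasing
indices it is enough to consider $h \in C(K_{\sigma}(a,b))$ and
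$h' \in C(K_{\sigma}(b,c))$, whose product is the continuous function
$$
(x,a-c,y) \ \mapsto \sum_{z \in \sigma^{-b}(\sigma^a(x))}
h(x,a-b,z)\,h'(z,b-c,y)
$$
on $K_{\sigma}(a,c)$. So for a local homeomorphism we have the familiar
equalities $\alg^*\Gamma_{\sigma} = C_c(\Gamma_{\sigma})$ and
$D_{\Gamma_{\sigma}} = C(Z)$. The following lemma holds whether or not
$\sigma$ is open.

\begin{lemma}\label{generators}
The $C^*$-algebra $C^*_r(\Gamma_{\sigma})$ is generated by $C(Z)$ and
$T_{\sigma}$.
\end{lemma}

\begin{proof}
Fix $a,b \geq 0$ and write $K = K_{\sigma}(a,b)$. Since
$T_{\sigma}^a = 1_{K_{\sigma}(a,0)}$ we have
$T_{\sigma}^a (T_{\sigma}^*)^b = 1_K$. For $f,g \in C(Z)$ the product
$f1_Kg$ is the function $(x,a-b,y) \mapsto f(x)g(y)$ on $K$. By the
Stone--Weierstrass theorem these functions span a uniformly dense subspace
of $C(K)$. For $h \in C(K)$ the entries of $\lambda_x(h)$ are dominated in
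absolute value by those of $\|h\|_{\infty}\lambda_x(1_K)$, whence
$\|h\| \leq \|h\|_{\infty}\|1_K\|$. The subspace is therefore dense for the
$C^*$-norm as well. Thus the $C^*$-algebra generated by $C(Z)$ and
$T_{\sigma}$ contains every $C(K_{\sigma}(a,b))$, and hence
$C_c(\Gamma_{\sigma})$.
\end{proof}

\section{The extension of $(X,\varphi)$ to a local homeomorphism}\label{sec3}

From now on $X$ is a compact Hausdorff space and $\varphi : X \to X$ is a
continuous and locally injective surjection. Write
$D = D_{\Gamma_{\varphi}}$ and $T = T_{\varphi}$. For
$f \in \ell^{\infty}(X)$ set
$$
Lf(x) = \sum_{z \in \varphi^{-1}(x)} f(z) .
$$

\begin{lemma}\label{stable}
If $f \in D$, then $Lf \in D$ and $f \circ \varphi \in D$.
\end{lemma}

\begin{proof}
Choose non-negative functions $u_1,\dots,u_n \in C(X)$ with
$\sum_i u_i^2 = 1$ such that $\varphi$ is injective on each set
$\{u_i > 0\}$. For every $f \in \ell^{\infty}(X)$,
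$$
Lf = T^*fT \qquad \text{and} \qquad f \circ \varphi = \sum_i u_iTfT^*u_i .
$$
The first identity is immediate from the definition of the product. For the
second, note that $TfT^*$ is the function $(x,0,y) \mapsto f(\varphi(x))$ on
$K_{\varphi}(1,1)$, and that on this set $u_i(x)u_i(y) = 0$ unless $x = y$.
Both right-hand sides are continuous in $f$ and lie in
$\alg^*\Gamma_{\varphi}$ when $f$ does, so the lemma follows.
\end{proof}

Let $Y$ be the Gelfand spectrum of $D$, and let $\widehat f \in C(Y)$ be the
Gelfand transform of $f \in D$. The inclusion $C(X) \subseteq D$ and the
endomorphism $f \mapsto f \circ \varphi$ of $D$ are unital and injective. They
are therefore dual to continuous surjections $\pi : Y \to X$ and
$\psi : Y \to Y$, determined by
$$
\widehat g = g \circ \pi \quad (g \in C(X)), \qquad
\widehat{f \circ \varphi} = \widehat f \circ \psi \quad (f \in D) .
$$
These formulas give $\pi \circ \psi = \varphi \circ \pi$. We regard $X$ as a
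subset of $Y$ by identifying a point with evaluation at that point. Then
$$
\widehat f(x) = f(x), \qquad \pi(x) = x, \qquad \psi(x) = \varphi(x)
\qquad (x \in X, \ f \in D).
$$
The inclusion of $X$ in $Y$ need not be continuous. Its image is dense,
because an element of $D$ which vanishes on $X$ is zero.

The construction is canonical, since a conjugacy between two systems induces
an isomorphism of their groupoids, hence an isomorphism of their diagonals
which respects the two homomorphisms above, and hence a conjugacy of the
extensions which lifts the given one. If $X$ is metrizable, then $D$ is
separable by Lemma \ref{generators}, so $Y$ is metrizable too.

\begin{prop}\label{lochom}
Let $U \subseteq X$ be an open set on which $\varphi$ is injective. Then
$\psi$ maps $\pi^{-1}(U)$ homeomorphically onto an open subset of $Y$. In
particular, $\psi$ is a local homeomorphism, and it is injective on each
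fibre of $\pi$.
\end{prop}

\begin{proof}
Let $I$ be the closed ideal of all $f \in D$ which vanish on
$X \setminus U$. For $f \in I$ the function $Lf$ equals
$f \circ (\varphi|_U)^{-1}$ on $\varphi(U)$ and is zero elsewhere. Hence
$L : I \to D$ is an isometric $*$-homomorphism. Its range is a closed ideal,
because
\begin{equation}\label{module}
g \, Lf = L\big((g \circ \varphi) f\big) \qquad (g \in D, \ f \in I).
\end{equation}
By Gelfand duality the ideals $I$ and $L(I)$ correspond to $C_0(W)$ and
$C_0(W')$ for open sets $W, W' \subseteq Y$, and there is a homeomorphism
$\theta : W \to W'$ such that $\widehat{Lf}(\theta(y)) = \widehat f(y)$ for
all $f \in I$ and $y \in W$. Evaluating (\ref{module}) at $\theta(y)$ gives
$$
\widehat g(\theta(y)) \, \widehat f(y) = \widehat g(\psi(y)) \, \widehat f(y).
$$
Since $g \in D$ is arbitrary and $f \in I$ can be chosen with
$\widehat f(y) \neq 0$, we conclude that $\theta = \psi|_W$.

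Finally, $\pi^{-1}(U) \subseteq W$. Indeed, if $\pi(y) \in U$, Urysohn's
lemma provides $f \in C(X) \cap I$ with $\widehat f(y) = f(\pi(y)) = 1$.
\end{proof}

\begin{cor}\label{invariant}
For every $x \in X$ we have $\psi^{-1}(x) = \varphi^{-1}(x)$.
\end{cor}

\begin{proof}
Since $\psi$ extends $\varphi$, it suffices to show that $\psi(y) = x$
implies $y \in X$. Set $z = \pi(y) \in X$. Then $\pi(z) = \pi(y)$ and
$$
\psi(z) = \varphi(\pi(y)) = \pi(\psi(y)) = x = \psi(y),
$$
so $y = z$ by Proposition \ref{lochom}.
\end{proof}

\section{The isomorphism between $C^*_r(\Gamma_{\psi})$ and
$C^*_r(\Gamma_{\varphi})$}\label{sec4}

The inclusion $X \subseteq Y$ makes $\Gamma_{\varphi}$ a subgroupoid of
$\Gamma_{\psi}$, in the algebraic sense.

\begin{thm}[Thomsen, \cite{Th2}]\label{main}
Let $\varphi$ be a continuous and locally injective surjection of a compact
Hausdorff space $X$. Then $\psi : Y \to Y$ is a surjective local
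homeomorphism, $\pi : (Y,\psi) \to (X,\varphi)$ is a factor map, and there is
a $*$-isomorphism
$$
\rho : C^*_r(\Gamma_{\psi}) \to C^*_r(\Gamma_{\varphi})
$$
such that $\rho(\widehat f) = f$ for all $f \in D_{\Gamma_{\varphi}}$ and
$\rho(V_{\psi}) = V_{\varphi}$. On $C_c(\Gamma_{\psi})$ it is given by
$\rho(h) = h|_{\Gamma_{\varphi}}$.
\end{thm}

\begin{proof}
The assertions about $\psi$ and $\pi$ were proved in Section \ref{sec3}.

\smallskip

$\rho$ is a $*$-homomorphism: Since
$K_{\psi}(a,b) \cap \Gamma_{\varphi} = K_{\varphi}(a,b)$, restriction defines
a linear map $\rho : C_c(\Gamma_{\psi}) \to B_c(\Gamma_{\varphi})$. Let
$x \in X$. If $\psi^a(y) = \psi^b(x)$, then $y \in X$ by repeated use of
Corollary \ref{invariant}. So the set $s^{-1}(x)$ is the same in the two
groupoids, and (\ref{matrix}) shows that
\begin{equation}\label{same}
\lambda_x(\rho(h)) = \lambda_x(h) \qquad (x \in X).
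\end{equation}
The representations on the left define the norm of $B_c(\Gamma_{\varphi})$.
Hence $\rho$ is a contractive $*$-homomorphism, and it extends to a
$*$-homomorphism $C^*_r(\Gamma_{\psi}) \to B^*_r(\Gamma_{\varphi})$ which
still satisfies (\ref{same}). By definition $\rho(\widehat f) = f$ for
$f \in D$ and $\rho(T_{\psi}) = T_{\varphi}$. Corollary \ref{invariant} gives
$m_{\psi}|_X = m_{\varphi}$, so that $\rho(V_{\psi}) = V_{\varphi}$.

\smallskip

The range of $\rho$ is $C^*_r(\Gamma_{\varphi})$: By Lemma \ref{generators},
applied to $\psi$, the range is the $C^*$-algebra generated by $D$ and
$T_{\varphi}$. Since $C(X) \subseteq D \subseteq C^*_r(\Gamma_{\varphi})$, the
same lemma applied to $\varphi$ shows that this algebra is
$C^*_r(\Gamma_{\varphi})$.

\smallskip

$\rho$ is injective: Suppose that $\rho(q) = 0$, and let
$h,h' \in C_c(\Gamma_{\psi})$. Let $\delta_y \in \ell^2(s^{-1}(y))$ be the
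basis vector at the unit $y \in Y$, and consider the function
$$
y \ \mapsto \ \big\langle \lambda_y(q)\lambda_y(h)\delta_y, \,
\lambda_y(h')\delta_y \big\rangle .
$$
If $q_n \in C_c(\Gamma_{\psi})$ converge to $q$, this function is the uniform
limit of the continuous functions $(h'^*q_nh)|_Y$. It vanishes on the dense
set $X$ by (\ref{same}), and therefore on all of $Y$. Since $s^{-1}(y)$ is
discrete, every standard basis vector of $\ell^2(s^{-1}(y))$ has the form
$h|_{s^{-1}(y)} = \lambda_y(h)\delta_y$ with $h \in C_c(\Gamma_{\psi})$. Thus
$\lambda_y(q) = 0$ for all $y \in Y$, which means that $q = 0$.
\end{proof}

\begin{remark}
The isomorphism of \cite{Th2} is $\rho^{-1}$, because the two agree on the
generators $D$ and $V_{\varphi}$. Checking on the same generators shows that
it intertwines the generalized gauge actions, which fix $D$ and multiply the
isometry by $e^{itF}$ for a real-valued $F \in D$. The fibre count
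$\#\psi^{-1}(y) = \widehat{L1}(y)$, on which the original proof depends, is
now a consequence: both sides are continuous on $Y$, and they agree on $X$ by
Corollary \ref{invariant}. Note also that the surjectivity of $\varphi$ was
used only to see that $\psi$ is surjective.
\end{remark}

\end{document}
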